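\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Nearly Hadamard Circulant Matrices]{Nearly Hadamard Circulant Matrices from Mersenne Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{circulant Hadamard matrix, periodic autocorrelation, Legendre sequence, Gauss sum, Mersenne prime}

\begin{document}

\begin{abstract}
It is shown that for every Mersenne prime $p$ there is an explicit circulant $\pm 1$ matrix of order $n=4p(p+2)$ whose singular values all differ from $\sqrt{n}$ by less than $3$. The best error previously recorded for circulant matrices is of order $n^{1/4}\sqrt{\log n}$, and Steinerberger's quantitative form of Ryser's conjecture asserts that an error of $\varepsilon_0 n^{1/4}$ is unavoidable when $n>4$. The construction refutes this conjecture, and every variant with an error that tends to infinity, provided that there are infinitely many Mersenne primes. Without any hypothesis, it shows that the conjecture fails for every $\varepsilon_0 \geq 10^{-20000000}$. The singular values and periodic autocorrelations are determined exactly. A version that needs no primes gives explicit matrices with error less than $5n^{1/4}$ for every $n=4(4^k-1)$ with $k \geq 2$.
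\end{abstract}

\maketitle

\section{Introduction}

Sequences whose discrete Fourier transforms have nearly constant magnitude are studied in design theory, communications, and analysis; see \cite{Schmidt} for a survey. Here a {\it binary sequence} of length $n$ is a list $a=(a_0,\ldots,a_{n-1})$ with terms in $\{1,-1\}$. Its {\it periodic autocorrelation at shift $s$} is
\[
C_a(s)=\sum_{j=0}^{n-1} a_j a_{j+s},
\]
with indices read modulo $n$. For any finite sequence $a$ we write $a(z)=\sum_j a_j z^j$. The {\it Fourier coefficients} of a sequence of length $n$ are the values $a(z)$ at the $n$th roots of unity, and
\begin{equation}\label{inversion}
C_a(s)=\frac{1}{n}\sum_{z^n=1} |a(z)|^2 z^{-s}.
\end{equation}

The Fourier coefficients are the eigenvalues of the circulant matrix with first row $a$. That matrix is normal, so their magnitudes are its singular values. Taking $s=0$ in \eqref{inversion} shows that these magnitudes have root mean square $\sqrt{n}$, and we define the {\it spectral deviation} of $a$ to be
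\[
\Delta(a)=\max_{z^n=1} \Big| |a(z)|-\sqrt{n} \Big|.
\]
Thus $\Delta(a)=0$ precisely when the circulant matrix is a Hadamard matrix. This happens for
\begin{equation}\label{perfect}
b=(-1,1,1,1).
\end{equation}
Ryser's conjecture says that it never happens when $n>4$, and a proof has recently been announced in \cite{OpenAI-circulant}.

One would like to know how small $\Delta(a)$ can be for long sequences. Dong and Rudelson \cite{Dong-Rudelson} constructed $\pm1$ matrices of every order with bounded condition number, and Alexeev, Jasper, and Mixon \cite{AJM} made the condition number tend to $1$, but neither result requires the matrices to be circulant. Steinerberger \cite{Steinerberger} observed that the flat Littlewood polynomials of \cite{BBMST} give circulant matrices with bounded condition number. In the same way, the ultraflat polynomials announced in \cite{OpenAI-ultraflat} give $\Delta(a)=o(\sqrt{n})$ at all large lengths.

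One can do much better at special lengths. The Fourier coefficients of a Legendre sequence have nearly the ideal magnitude, except for $a(1)$, which is far too small. Changing about $\sqrt{n}/2$ randomly chosen terms repairs this, and gives
\begin{equation}\label{record}
\Delta(a)=O\big(n^{1/4}\sqrt{\log n}\big)
\end{equation}
for prime $n$. The argument is due to Matolcsi and Ruzsa \cite[Theorem 9.2]{Matolcsi-Ruzsa}; see also \cite[Proposition 3.2]{Jaming-Matolcsi} and \cite[Corollary 2.4]{Dong-Rudelson}. We know of no earlier construction with an exponent below $1/4$, and Steinerberger proposed that there is none.

\begin{conjecture}[{Steinerberger \cite[Section 3.3, Version B]{Steinerberger}}]\label{conj}
There is an $\varepsilon_0>0$ such that $\Delta(a) \geq \varepsilon_0 n^{1/4}$ for every binary sequence $a$ of length $n>4$.
\end{conjecture}

Steinerberger calls the matrix form of this statement the quantitative Ryser conjecture, and notes that it would also be of interest if it turned out to be too strong.

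This paper constructs, for each Mersenne prime $p$, a binary sequence of length $4p(p+2)$ with $\Delta(a)<3$. Conjecture \ref{conj} is therefore false unless there are only finitely many Mersenne primes. Their infinitude is a standard conjecture (see \cite{Wagstaff}), but it has not been proved, so we fall short of an unconditional disproof. The construction itself rests on no hypothesis, and a known Mersenne prime already forces $\varepsilon_0<10^{-20000000}$.

Section \ref{sec-legendre} describes these sequences and states the main results. Section \ref{sec-general} places them in a larger family, which has members of length $4(4^k-1)$ for every $k\geq 2$, and identifies the one point at which primality is used. Section \ref{sec-gauss} collects the facts that we need about character sums, and Sections \ref{sec-proof} and \ref{sec-rest} contain the proofs.

\section{Lifted Legendre Sequences}\label{sec-legendre}

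\subsection{Definition of a Lifted Legendre Sequence}\label{sec-def}

Throughout the paper, $q=2^k$ with $k \geq 2$, and
\[
n=4(q^2-1).
\]
We let $K=\F_q$ and $L=\F_{q^2}$. The relative trace $T\colon L \to K$ is the $K$-linear map $T(x)=x+x^q$, and its kernel is $K$ because the characteristic is $2$. We fix a primitive element $\alpha$ of $L$, so that $\gamma=\alpha^{q+1}$ is a primitive element of $K$. We extend the sequence $b$ of \eqref{perfect} periodically, so that $b_j=-1$ if $4 \mid j$ and $b_j=1$ otherwise.

Suppose that $p=q-1$ is prime, and note that $n=4p(p+2)$. The {\it lifted Legendre sequence} for $p$ is the binary sequence $a$ of length $n$ with
\begin{equation}\label{def-legendre}
a_j=\begin{cases}
b_j & \text{if $T(\alpha^j)=0$,}\\
-1 & \text{if $T(\alpha^j)=1$,}\\
b_j \left(\frac{h}{p}\right) & \text{if $T(\alpha^j)=\gamma^h$ with $0<h<p$,}
\end{cases}
\end{equation}
where $\big(\frac{\cdot}{p}\big)$ is the Legendre symbol. For example, if $p=3$ and $\alpha^4=\alpha+1$, then $a$ is the following sequence of length $60$, read row by row.
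\[
\begin{array}{*{15}{c}}
-&-&-&-&-&+&+&+&-&+&+&-&+&+&-\\
+&-&-&-&-&-&+&+&-&-&+&-&-&-&-\\
+&-&-&-&-&+&-&+&-&+&-&-&-&+&+\\
+&-&-&+&-&+&+&-&-&+&+&+&-&+&-
\end{array}
\]

\subsection{Known Related Constructions}

The ingredients of \eqref{def-legendre} are classical. The set $\{x \in L: T(x)=1\}$ is the affine difference set of Bose \cite{Bose}. Composing a sequence of length $q-1$ with $T$ is the method of Gordon, Mills, and Welch \cite{GMW}. Paley \cite{Paley} built Hadamard matrices from the fact that the Legendre symbol is an odd function when $p \equiv 3 \pmod 4$.

Arasu, Ding, Helleseth, Kumar, and Martinsen \cite{ADHKM} combined $b$ with difference sets to obtain sequences with optimal autocorrelation. Yu and Gong \cite{Yu-Gong} used $b$ and m-sequences to obtain sequences of length $4(4^k-1)$ whose autocorrelations at nonzero shifts lie in $\{0,\pm4\}$. Tang and Gong \cite{Tang-Gong} interleaved the two binary completions of a Legendre sequence in a similar way.

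These works aim to keep the autocorrelations small, which does not make the spectral deviation small. For instance, the sequences of Gordon, Mills, and Welch and those of Yu and Gong have $a(1)=O(1)$, so that $\Delta(a)\geq \sqrt{n}-O(1)$.

\subsection{New Results: Bounded Spectral Deviation}

Our main result, proved in Section \ref{sec-rest}, gives the singular values of the circulant matrix exactly.

\begin{theorem}\label{main}
Let $p=q-1$ be a Mersenne prime, and let $a$ be the lifted Legendre sequence for $p$, of length $n=4(q^2-1)$.
\begin{enumerate}[(i).]
\item\label{main-spectrum} If $z^n=1$, then
\[
|a(z)|=\begin{cases}
2(q+1) & \text{if $z^{4(q+1)}=1$ and $z^{q^2-1}=1$,}\\
2(q-1) & \text{if $z^{4(q+1)}=1$ and $z^{q^2-1}\neq 1$,}\\
2\sqrt{q(q+3)} & \text{if $z^{4(q+1)}\neq 1$ and $z^{q^2-1}=1$,}\\
2\sqrt{q(q-1)} & \text{if $z^{4(q+1)}\neq 1$ and $z^{q^2-1}\neq 1$.}
\end{cases}
\]
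\item\label{main-deviation} We have $\Delta(a)<3$, and the circulant matrix with first row $a$ has condition number less than $1+5/(2p)$.
\item\label{main-correlation} If $0<s<n$, then
\[
C_a(s)=\begin{cases}
4q & \text{if $(q^2-1) \mid s$,}\\
-4 & \text{if $4(q+1) \mid s$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

So the condition number is $1+O(n^{-1/2})$, whereas \eqref{record} gives $1+O(n^{-1/4}\sqrt{\log n})$. Part \eqref{main-correlation} says that each row of the matrix is orthogonal to all but $q+1$ of the other rows.

Table \ref{table} lists the first four cases. At order $4092$ the condition number is less than $1.08$. For comparison, the randomly modified Legendre sequence of length $3571$ exhibited in \cite{Steinerberger} is reported there to have condition number about $2.42$.

\begin{table}[ht]
\caption{The shortest lifted Legendre sequences (rounded values)}\label{table}
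\begin{center}
\begin{tabular}{r|r|r|r|r|c|c}
$p$ & $n$ & $\sqrt{n}$ & $\min |a(z)|$ & $\max |a(z)|$ & $\Delta(a)$ & $\Delta(a)/n^{1/4}$\\ \hline
$3$ & $60$ & $7.746$ & $6$ & $10.583$ & $2.837$ & $1.019$\\
$7$ & $252$ & $15.875$ & $14$ & $18.762$ & $2.887$ & $0.725$\\
$31$ & $4092$ & $63.969$ & $62$ & $66.933$ & $2.964$ & $0.371$\\
$127$ & $65532$ & $255.992$ & $254$ & $258.983$ & $2.990$ & $0.187$
\end{tabular}
\end{center}
\end{table}

\subsection{Consequences for the Quantitative Ryser Conjecture}

Theorem \ref{main} has the following consequences.

\begin{corollary}\label{cor-conj}
\mbox{}
\begin{enumerate}[(i).]
\item\label{cor-conditional} If there are infinitely many Mersenne primes, then there is no function $w$ with $w(m)\to\infty$ such that every binary sequence of length $m>4$ has spectral deviation at least $w(m)$. In particular, Conjecture \ref{conj} is then false.
\item\label{cor-finite} If Conjecture \ref{conj} holds with the constant $\varepsilon_0$, then every Mersenne prime is less than $9/(2\varepsilon_0^2)$.
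\item\label{cor-constant} Conjecture \ref{conj} does not hold with any $\varepsilon_0 \geq 10^{-20000000}$.
\end{enumerate}
\end{corollary}

\section{General Lifted Sequences}\label{sec-general}

\subsection{Definition of a Lifted Sequence}

We keep the notation of Section \ref{sec-def}, but no longer assume that $q-1$ is prime. A {\it seed} is a sequence $u=(u_0,\ldots,u_{q-2})$ with $u_0=0$ and all other terms in $\{1,-1\}$, such that $u(1)=0$ and
\begin{equation}\label{seed}
|1+u(\zeta)|^2=q \qquad \text{whenever $\zeta^{q-1}=1$ and $\zeta\neq1$.}
\end{equation}
Replacing the zero term of a seed by $1$ gives the sign sequence of a cyclic Hadamard difference set. The {\it lift of $u$} is the binary sequence $a$ of length $n$ with
\begin{equation}\label{def-general}
a_j=\begin{cases}
b_j & \text{if $T(\alpha^j)=0$,}\\
-1 & \text{if $T(\alpha^j)=1$,}\\
b_j u_h & \text{if $T(\alpha^j)=\gamma^h$ with $0<h<q-1$.}
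\end{cases}
\end{equation}
The quantity
\[
R(u)=\max_{\zeta^{q-1}=1} |\re u(\zeta)|
\]
measures how far $u$ is from being an odd function on $\Z/(q-1)\Z$.

\subsection{Known Seeds}

An m-sequence provides a seed for every $q$. When $q-1$ is prime, the Legendre symbol provides a seed with $R(u)=0$, and its lift is the sequence \eqref{def-legendre}. These standard facts are checked in Lemma \ref{seeds}.

A seed with $R(u)=0$ corresponds to a cyclic skew Hadamard difference set, and these are known to exist only in groups of prime order (see \cite{Johnsen}). Lemma \ref{onlyprime} gives a short proof in our setting.

\subsection{New Results: The Spectrum of a Lifted Sequence}

The next theorem is proved in Section \ref{sec-proof}. Since $q^2-1$ is odd, every $n$th root of unity is uniquely a product $\omega\theta$ with $\omega^4=1$ and $\theta^{q^2-1}=1$.

\begin{theorem}\label{general}
Let $a$ be the lift of a seed $u$ of length $q-1$. Suppose that $\omega^4=1$ and $\theta^{q^2-1}=1$, and let $\zeta=\theta^{q+1}$ and $\rho=\re u(\zeta)$.
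\begin{enumerate}[(i).]
\item\label{gen-special} If $\zeta=1$, then $|a(\omega\theta)|$ equals $2(q+1)$ when $\omega=1$, and equals $2(q-1)$ when $\omega\neq1$.
\item\label{gen-generic} If $\zeta\neq1$, then
\[
|a(\omega\theta)|^2=\begin{cases}
4q\,|u(\zeta)-2|^2=4q(q+3-6\rho) & \text{if $\omega=1$,}\\
4q\,|u(\zeta)|^2=4q(q-1-2\rho) & \text{if $\omega\neq1$.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

It follows that the spectral deviation of a lift is governed by $R(u)$.

\begin{corollary}\label{cor-general}
If $a$ is the lift of a seed $u$, then
\[
R(u)-1 \leq \Delta(a) \leq 12R(u)+7
\]
and $\Delta(a)<5n^{1/4}$. In particular, for every $k\geq2$ there is an explicit binary sequence of length $n=4(4^k-1)$ with $\Delta(a)<5n^{1/4}$.
\end{corollary}

At these lengths one can thus dispense with both the logarithm and the randomness in \eqref{record}. The corollary also shows what is needed to disprove Conjecture \ref{conj} unconditionally by means of lifted sequences: it is necessary and sufficient to find seeds with $q\to\infty$ and $R(u)=o(\sqrt{q})$. We do not know how to find them without Mersenne primes.

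\section{Gauss Sums and Eisenstein Sums}\label{sec-gauss}

If $\psi$ is an additive character and $\chi$ is a multiplicative character of a finite field $F$, we write
\[
G(\psi,\chi)=\sum_{x \in F^*}\psi(x)\chi(x)
\]
for their Gauss sum. We use the following facts from \cite[Theorems 5.11 and 5.12]{Lidl-Niederreiter}.

\begin{lemma}\label{gauss}
If $\psi$ and $\chi$ are both nontrivial, then $|G(\psi,\chi)|^2=|F|$ and $G(\psi,\overline{\chi})=\chi(-1)\overline{G(\psi,\chi)}$.
\end{lemma}

Let $\epsilon(c)=(-1)^{\Tr(c)}$ for $c \in K$, where $\Tr\colon K\to\F_2$ is the absolute trace. Then $\epsilon$ is a nontrivial additive character of $K$. Since $T$ is surjective, $\epsilon\circ T$ is a nontrivial additive character of $L$.

For a multiplicative character $\chi$ of $L$, let $\chi_K$ be its restriction to $K^*$, and put
\[
Z(\chi)=\sum_{\substack{x \in L^*\\ T(x)=0}}\chi(x),
\qquad
E(\chi)=\sum_{\substack{x \in L^*\\ T(x)=1}}\chi(x).
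\]
The second of these is known as an Eisenstein sum. Both are evaluated by a standard argument, which we include.

\begin{lemma}\label{eisenstein}
Let $\chi$ be a multiplicative character of $L$.
\begin{enumerate}[(i).]
\item\label{eis-scale} If $c \in K^*$, then $\sum_{T(x)=c}\chi(x)=\chi(c)E(\chi)$.
\item\label{eis-trivial} If $\chi_K$ is trivial, then $Z(\chi)=q-1$. In this case $E(\chi)=q$ if $\chi$ is trivial, and $E(\chi)=-1$ otherwise.
\item\label{eis-generic} If $\chi_K$ is nontrivial, then $Z(\chi)=0$ and $|E(\chi)|^2=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $c$ carries $\{x: T(x)=1\}$ bijectively to $\{x: T(x)=c\}$, which proves \eqref{eis-scale}. The kernel of $T$ is $K$, so $Z(\chi)=\sum_{c \in K^*}\chi(c)$. This is $q-1$ if $\chi_K$ is trivial and $0$ otherwise.

If $\chi_K$ is trivial, we sort the elements of $L^*$ by their trace and use \eqref{eis-scale} to get
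\[
\sum_{x\in L^*}\chi(x)=(q-1)\big(1+E(\chi)\big).
\]
The left side is $q^2-1$ if $\chi$ is trivial and $0$ otherwise, which proves \eqref{eis-trivial}.

If $\chi_K$ is nontrivial, the same sorting gives
\[
G(\epsilon\circ T,\chi)=Z(\chi)+\sum_{c\in K^*}\epsilon(c)\chi(c)E(\chi)=G(\epsilon,\chi_K)E(\chi).
\]
Lemma \ref{gauss} then shows that $q^2=q\,|E(\chi)|^2$, which proves \eqref{eis-generic}.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec-proof}

We are given a seed $u$ with lift $a$, a fourth root of unity $\omega$, and a $(q^2-1)$th root of unity $\theta$. Let $\chi$ be the multiplicative character of $L$ with $\chi(\alpha)=\theta$. Then $\chi(\gamma)=\theta^{q+1}=\zeta$, so $\chi_K$ is trivial if and only if $\zeta=1$.

By the Chinese remainder theorem, the map $j\mapsto(t,x)=(j \bmod 4,\alpha^j)$ is a bijection from $\Z/n\Z$ to $(\Z/4\Z)\times L^*$, and under this map $(\omega\theta)^j=\omega^t\chi(x)$. Splitting the sum $a(\omega\theta)$ according to the three cases of \eqref{def-general}, we find that
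\[
a(\omega\theta)=b(\omega)Z(\chi)-\Big(\sum_{t=0}^3\omega^t\Big)E(\chi)+b(\omega)\sum_{h=1}^{q-2}u_h\sum_{T(x)=\gamma^h}\chi(x),
\]
where $b(\omega)=-1+\omega+\omega^2+\omega^3$.

By Lemma \ref{eisenstein}\eqref{eis-scale}, the innermost sum is $\zeta^hE(\chi)$. Since $u_0=0$, the double sum is therefore $u(\zeta)E(\chi)$. If $\omega=1$, then $b(\omega)=2$ and $\sum_t\omega^t=4$. If $\omega\neq1$, then $b(\omega)=-2$ and $\sum_t\omega^t=0$. Hence
\begin{equation}\label{master}
a(\omega\theta)=\begin{cases}
2Z(\chi)+2E(\chi)\big(u(\zeta)-2\big) & \text{if $\omega=1$,}\\
-2Z(\chi)-2E(\chi)\,u(\zeta) & \text{if $\omega\neq1$.}
\end{cases}
\end{equation}

Suppose first that $\zeta=1$. Then $u(\zeta)=0$, and Lemma \ref{eisenstein}\eqref{eis-trivial} turns \eqref{master} into
\[
a(\omega\theta)=\begin{cases}
2(q-1)-4q=-2(q+1) & \text{if $\omega=1$ and $\theta=1$,}\\
2(q-1)+4=2(q+1) & \text{if $\omega=1$ and $\theta\neq1$,}\\
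-2(q-1) & \text{if $\omega\neq1$.}
\end{cases}
\]
This proves part \eqref{gen-special}.

Now suppose that $\zeta\neq1$. By Lemma \ref{eisenstein}\eqref{eis-generic} and \eqref{master}, the value of $|a(\omega\theta)|^2$ is $4q\,|u(\zeta)-2|^2$ if $\omega=1$, and is $4q\,|u(\zeta)|^2$ if $\omega\neq1$. Expanding \eqref{seed} gives $1+2\rho+|u(\zeta)|^2=q$, and so
\begin{align*}
|u(\zeta)|^2 &= q-1-2\rho,\\
|u(\zeta)-2|^2 &= |u(\zeta)|^2-4\rho+4=q+3-6\rho.
\end{align*}
This proves part \eqref{gen-generic}.\hfill\qedsymbol

\medskip

Equation \eqref{master} shows how the construction gets past the exponent $1/4$. The $4q$ terms with $T(\alpha^j)=1$ are set to $-1$, and they give $a(1)$ the correct magnitude. Like the random changes behind \eqref{record}, they contribute an amount of order $n^{1/4}$ to many other Fourier coefficients, namely $-4E(\chi)$. When $u(\zeta)$ is purely imaginary, however, this contribution is perpendicular to the main term $2E(\chi)u(\zeta)$, and so it changes the magnitude by only a bounded amount.

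\section{Proofs of Theorem \ref{main} and the Corollaries}\label{sec-rest}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{seeds}\eqref{seed-legendre} below, $a$ is the lift of a seed with $R(u)=0$. Write $z=\omega\theta$ as in Theorem \ref{general}. Since $q^2-1$ is odd, $z^{q^2-1}=\omega^{q^2-1}$ equals $1$ if and only if $\omega=1$. Since $\zeta$ has odd order, $z^{4(q+1)}=\zeta^4$ equals $1$ if and only if $\zeta=1$. So part \eqref{main-spectrum} is Theorem \ref{general} with $\rho=0$.

For part \eqref{main-deviation}, we have $\sqrt{n}=2\sqrt{q^2-1}$ and
\[
2(q-1)<2\sqrt{q(q-1)}<\sqrt{n}<2(q+1)<2\sqrt{q(q+3)}.
\]
The smallest magnitude is within $2$ of $\sqrt{n}$, because $\sqrt{n}<2q$. For the largest, the inequalities $\sqrt{q(q+3)}>q+1$ and $\sqrt{q^2-1}>q-1/3$, both valid for $q\geq4$, give
\[
2\sqrt{q(q+3)}-\sqrt{n}=\frac{2(3q+1)}{\sqrt{q(q+3)}+\sqrt{q^2-1}}<\frac{2(3q+1)}{2q+2/3}=3.
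\]
Thus $\Delta(a)<3$. The condition number is
\[
\frac{\sqrt{q(q+3)}}{q-1}<\frac{q+3/2}{q-1}=1+\frac{5}{2p}.
\]

For part \eqref{main-correlation}, let $[P]$ be $1$ if the statement $P$ is true and $0$ otherwise. The four cases of part \eqref{main-spectrum} combine into the formula
\[
|a(z)|^2=4q(q-1)-4(q-1)\big[z^{4(q+1)}=1\big]+16q\big[z^{q^2-1}=1\big].
\]
If $d \mid n$, then $\sum_{z^d=1}z^{-s}=d\,[d\mid s]$. Substituting into \eqref{inversion}, we obtain
\[
C_a(s)=4q(q-1)\big[n \mid s\big]-4\big[4(q+1)\mid s\big]+4q\big[(q^2-1)\mid s\big].
\]
The least common multiple of $4(q+1)$ and $q^2-1$ is $n$, so at most one bracket is nonzero when $0<s<n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conj}]
Part \eqref{cor-conditional} follows at once from Theorem \ref{main}\eqref{main-deviation}. If Conjecture \ref{conj} holds with the constant $\varepsilon_0$ and $p$ is a Mersenne prime, then the same result gives
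\[
\varepsilon_0\sqrt{2p}<\varepsilon_0\big(4p(p+2)\big)^{1/4}<3,
\]
which proves \eqref{cor-finite}. The number $2^{136279841}-1$ is prime \cite{GIMPS}, and taking it for $p$ gives $\varepsilon_0<3\cdot2^{-68139920}$. Since $2^{10}>10^3$, this is less than $3\cdot10^{-20441976}$, which proves \eqref{cor-constant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-general}]
We compare each magnitude with $2q$, noting that $0<2q-\sqrt{n}<1$. The magnitudes in Theorem \ref{general}\eqref{gen-special} differ from $2q$ by $2$. If $M$ is one of the magnitudes in Theorem \ref{general}\eqref{gen-generic}, then
\[
|M-2q|\leq\frac{|M^2-4q^2|}{2q}\leq 2\max\big(|3-6\rho|,|1+2\rho|\big)\leq 12R(u)+6.
\]
Hence $\Delta(a)\leq12R(u)+7$.

When $\zeta\neq1$, equation \eqref{seed} and the triangle inequality give
\begin{equation}\label{triangle}
\big||u(\zeta)|-\sqrt{q}\big|\leq1
\qquad\text{and}\qquad
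\big||u(\zeta)-2|-\sqrt{q}\big|\leq3.
\end{equation}
So $|M-2q|\leq6\sqrt{q}$, and $\Delta(a)\leq6\sqrt{q}+1\leq\frac{13}{2}\sqrt{q}$. This is less than $5n^{1/4}$, because $n\geq15q^2/4$ and $(13/2)^4<5^4\cdot15/4$. Lemma \ref{seeds}\eqref{seed-m} supplies an explicit seed for every $k \geq 2$.

For the lower bound, choose $\zeta\neq1$ with $|\re u(\zeta)|=R(u)$, which is possible since $u(1)=0$. Choose $\theta$ with $\theta^{q+1}=\zeta$, and let $M_1$ and $M_2$ be the two magnitudes in Theorem \ref{general}\eqref{gen-generic}. Then $|M_1^2-M_2^2|=16q\,|1-\rho|$, while \eqref{triangle} gives $M_1+M_2\leq4q+8\sqrt{q}\leq8q$. Therefore
\[
2\Delta(a)\geq|M_1-M_2|\geq2|1-\rho|\geq2\big(R(u)-1\big).\qedhere
\]
\end{proof}

It remains to prove the two lemmata on seeds that were cited above.

\begin{lemma}\label{seeds}
Let $q=2^k$ with $k\geq2$, and let $u_0=0$.
\begin{enumerate}[(i).]
\item\label{seed-legendre} If $p=q-1$ is prime and $u_h=\big(\frac{h}{p}\big)$ for $0<h<p$, then $u$ is a seed with $R(u)=0$.
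\item\label{seed-m} If $\beta\in K$ has $\Tr(\beta)=1$ and $u_h=-\epsilon(\beta\gamma^h)$ for $0<h<q-1$, then $u$ is a seed.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{seed-legendre} we have $u(1)=0$, since there are equally many residues and nonresidues. If $\zeta\neq1$ is a $p$th root of unity, then $u(\zeta)$ is the Gauss sum over $\F_p$ of the Legendre symbol and the additive character $h\mapsto\zeta^h$. The Legendre symbol is real, and it takes the value $-1$ at $-1$ because $p\equiv3\pmod4$. So Lemma \ref{gauss} shows that $u(\zeta)$ is purely imaginary with $|u(\zeta)|^2=p$. Thus $R(u)=0$ and $|1+u(\zeta)|^2=1+p=q$.

In \eqref{seed-m} we have $-\epsilon(\beta)=1$, so for every $(q-1)$th root of unity $\zeta$,
\[
1+u(\zeta)=-\sum_{h=0}^{q-2}\epsilon(\beta\gamma^h)\zeta^h.
\]
If $\zeta=1$, the sum is that of a nontrivial additive character over $K^*$, which is $-1$, and so $u(1)=0$. If $\zeta\neq1$, it is a Gauss sum over $K$ with both characters nontrivial, and Lemma \ref{gauss} gives \eqref{seed}.
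\end{proof}

\begin{lemma}\label{onlyprime}
If there is a seed $u$ of length $q-1$ with $R(u)=0$, then $q-1$ is prime.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime divisor of $q-1$, necessarily odd, and let $\zeta$ be a primitive $\ell$th root of unity. As $u(\zeta)$ is purely imaginary, \eqref{seed} gives $u(\zeta)^2=-(q-1)$. The unique quadratic subfield of $\Q(\zeta)$ is either $\Q(\sqrt{\ell})$ or $\Q(\sqrt{-\ell})$, so the squarefree part of $q-1$ is $\ell$.

This holds for every prime divisor of $q-1$, and hence $q-1=\ell^e$ with $e$ odd. Now $q/(\ell+1)=\ell^{e-1}-\ell^{e-2}+\cdots+1$ is an odd divisor of $2^k$, so it equals $1$, and $e=1$.
\end{proof}

\end{document}
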